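# Joint estimation in the Ising model without bounded row sums: optimal rates and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimating the inverse temperature $\beta>0$ and the field $B\neq0$ of a ferromagnetic Ising model from one sample. Earlier guarantees for the bivariate pseudo-likelihood estimator bound the row sums or the operator norm of the coupling matrix. We assume only that its entries are at most $\kappa$, up to a perturbation with bounded row sums. If $|B|>2\kappa\beta$, the estimator attains the Cramér–Rao rate in every direction, and no estimator does better. This needs only a mild growth condition on the Fisher information. The parameter region is exact: at every point outside it, the conclusion fails on some sequence of graphs, and the estimator can be inconsistent although a polynomial rate is attainable. At the parametric scale there is no threshold: for bounded entries, the estimator is $\sqrt n$-consistent whenever any estimator is locally uniformly $\sqrt n$-consistent.

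## 1. Introduction

Let $A=A_n$ be a known symmetric $n\times n$ matrix with non-negative entries and zero diagonal. We observe one configuration $X\in\{-1,1\}^n$ from
$$P_\theta(x)\propto\exp\Big(\frac\beta2x'Ax+B\sum_ix_i\Big),\qquad \theta=(\beta,B)\in\Theta:=\{\beta>0,\ B\ne0\}.$$
Write $m_i=\sum_jA_{ij}X_j$ and $R_i=\sum_jA_{ij}$. The pseudo-likelihood estimator $\hat\theta_n$ of Besag [3] is the unique maximizer over $\mathbb R^2$, when there is one, of the concave function
$$\ell_n(\beta,B)=\sum_i\big\{X_i(\beta m_i+B)-\log\cosh(\beta m_i+B)\big\}.$$

The case where $B=0$ is known was studied by Chatterjee [6] and by Bhattacharya and Mukherjee [4]. Ghosal and Mukherjee [10] treated both parameters, assuming $\liminf n^{-1}\sum_iR_i>0$ and
$$\max_iR_i\le\gamma.\tag{1.1}$$
Put $T_n=n^{-1}\sum_i(m_i-\bar m)^2$. Their main theorem gives the error bound $O_p(1/(\sqrt n\,T_n))$, provided $\sqrt n\,T_n\to\infty$ in probability. They also conjectured that the rate $n^{-1/2}$ is unattainable on regular graphs of diverging degree.

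Under bounded absolute row sums, Dagan et al. [8] obtained the bound $\sqrt{\log n}/\|A\|_F$, together with instance-dependent upper and lower bounds that match up to logarithms. Chen, Sen and Wu [7] proved $\sqrt n$-consistency for signed matrices of bounded operator norm, given a non-degenerate Hessian. The bound of [10] was extended to Potts models in [14], again under (1.1).

These norm conditions exclude graphs with large hubs and even sparse Erdős–Rényi graphs. Dividing $A$ by its norm does not help, since it sends $\beta$ to infinity. This paper determines the parameters at which the pseudo-likelihood estimator is rate-optimal without such conditions.

### 1.1 Main results

We replace (1.1) by
$$\max_i\sum_j(A_{ij}-\kappa)_+\le\gamma,\tag{1.2}$$
where $\kappa,\gamma\ge0$ do not depend on $n$. For $\kappa=0$ this is (1.1). For $\gamma=0$ it says only that $A_{ij}\le\kappa$.

**Definition 1.1.** Let $\Theta_\kappa=\{\beta>0,\ |B|>2\kappa\beta\}$, so that $\Theta_0=\Theta$. Let $I_n=I_n(\theta)$ be the Fisher information, that is, the covariance matrix of $(\frac12X'AX,\sum_iX_i)$. Set
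$$K_n=E_\theta\sum_{i:\,BX_i<0}\begin{pmatrix}m_i^2&m_i\\ m_i&1\end{pmatrix},\qquad L_n=1+\min\{\max_iR_i,\log n\},$$
$$\omega_n=L_n\sqrt{(I_n^{-1})_{11}}+\sqrt{(I_n^{-1})_{22}},$$
with $\omega_n=\infty$ if $I_n$ is singular.

**Theorem 1.2.** *Assume (1.2), and let $\theta\in\Theta_\kappa$.*

*(a) We have $cK_n\preceq I_n\preceq CK_n$, where $c,C>0$ depend only on $\kappa,\gamma,\theta$.*

*(b) If $\omega_n\to0$, then $\hat\theta_n$ exists with probability tending to one, and*
$$I_n^{1/2}(\hat\theta_n-\theta)=O_p(1).$$

*(c) If $\omega_n\to0$ and $v_n'I_nv_n=O(1)$, then $P_{\theta+v_n}$ and $P_\theta$ are mutually contiguous. Hence (b) persists under these alternatives. Moreover, for non-zero $z_n\in\mathbb R^2$, no estimator of $z_n'\theta$ has error $o_p\big((z_n'I_n^{-1}z_n)^{1/2}\big)$ under all of them.*

The condition $\omega_n\to0$ holds whenever $\lambda_{\min}(I_n)\gg\log^2n$. The next theorem shows that $\Theta_\kappa$ cannot be enlarged, and that $\omega_n\to0$ cannot be weakened to $\omega_n=O(1)$.

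**Theorem 1.3.** *Let $\kappa>0$. In each case below there is a sequence of graphs, with $n\to\infty$ vertices and $A$ equal to $\kappa$ times the adjacency matrix, that has the stated property.*

*(a) If $\theta\in\Theta\setminus\Theta_\kappa$: $\omega_n\to0$, but $\|I_n^{1/2}(\hat\theta_n-\theta)\|\to\infty$ in probability.*

*(b) If $0<|B|<2\kappa\beta$ and $|B|\neq\kappa\beta$: an explicit estimator has error $O_p(n^{-c})$ throughout a neighbourhood of $\theta$, but $\hat\theta_n$ is inconsistent at $\theta$.*

*(c) If $\theta\in\Theta_\kappa$: $I_n^{-1}\to0$ and $\omega_n=O(1)$, but no estimator is consistent throughout a neighbourhood of $\theta$.*

Theorem 1.2(a) makes the rates computable. We first specialize to the setting of [10].

**Corollary 1.4.** *Assume (1.1), let $\theta\in\Theta$, and put $D_n=\|A\|_F^2+\sum_i(R_i-\bar R)^2$. Then $\lambda_{\min}(I_n)\asymp D_n$ and $nT_n=O_p(D_n)$. If $D_n\to\infty$, then $\hat\theta_n-\theta=O_p(D_n^{-1/2})$, and this rate is optimal in the sense of Theorem 1.2(c). Otherwise no estimator is uniformly consistent near $\theta$.*

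Thus the bound $1/(\sqrt n\,T_n)$ improves to $1/\sqrt{nT_n}$. With unbounded row sums, the exponent of the optimal rate can depend on the temperature.

**Corollary 1.5.** *Let $A$ be the unscaled adjacency matrix of a $d$-regular graph, $d=d_n\ge1$. Suppose $|B|>2\beta$ and $de^{4\beta d}=o(n)$. Then the optimal rates for $\beta$ and $B$ are $e^{2\beta d}/\sqrt{nd}$ and $e^{2\beta d}\sqrt{d/n}$, and $\hat\theta_n$ attains both.*

Our last result holds on all of $\Theta$. Define
$$T_{n,r}=\frac1n\min_{x\in\mathbb R}\sum_{i:\,R_i\le r}E_\theta(m_i-x)^2.$$

**Theorem 1.6.** *Suppose the entries of $A_n$ are uniformly bounded, and let $\theta\in\Theta$. If $\liminf_nT_{n,r}>0$ for some $r$, then $\hat\theta_n$ exists with probability tending to one and $\hat\theta_n-\theta=O_p(n^{-1/2})$. Otherwise no estimator is $\sqrt n$-consistent uniformly near $\theta$.*

### 1.2 Interpretation of results for graphs

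Let $A$ be an adjacency matrix divided by the average degree $\bar d$, as in [10]. Nothing is assumed about the maximum degree.

- If $\bar d\to\infty$, then $\kappa$ can be taken arbitrarily small. Theorem 1.2 then applies to every graph sequence and every $\theta\in\Theta$.
- If $\bar d\asymp1$ and a positive fraction of the edges join vertices of bounded degree, then $\hat\theta_n$ is $\sqrt n$-consistent on $\Theta$, by Theorem 1.6 and (4.3). This covers sparse Erdős–Rényi graphs.
- For $d$-regular graphs $D_n=n/d$, so the optimal rate is $\sqrt{d/n}$. This gives the conjecture of [10], with consistency understood locally uniformly.

The factor 2 in $\Theta_\kappa$ has a simple source. Separating $\beta$ from $B$ may rely on adjacent pairs of minority spins. Such a pair shifts the field at a common neighbour by up to $2\kappa\beta$, and on $\Theta_\kappa$ that field keeps its sign.

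We do not treat $B=0$ or identify limiting constants. Outside $\Theta_\kappa$ we do not determine rates slower than $n^{-1/2}$.

Section 2 proves Theorem 1.2, Section 3 the corollaries, and Section 4 Theorems 1.3 and 1.6. Three correlation estimates are proved in the appendix.

## 2. Proof of Theorem 1.2

By spin-flip symmetry we take $B>0$ from now on. Constants $c,C$ depend only on $\kappa,\gamma$ and a compact set of admissible parameters. Let $\alpha=\kappa+\gamma$, which bounds the entries of $A$. Put
$$\rho_i=1+R_i,\qquad\eta_i=\frac{1-X_i}2,\qquad\pi_i=E(\eta_i\mid\eta_j,\,j\ne i)=\frac1{1+e^{2\beta m_i+2B}},$$
and $\partial_if=f|_{\eta_i=1}-f|_{\eta_i=0}$.

A superscript $S$ denotes conditioning on $\eta_i=1$ for all $i\in S$. Let $p_i=E\eta_i$, and for $i\ne j$ let $p_{ij}=E\eta_i\eta_j$ and $q_{ij}=E^i\eta_j$. If $g$ is free of $\eta_i$, then $E\pi_ig=E\eta_ig=p_iE^ig$.

We use two standard devices.

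- *Schur test.* If $M$ is symmetric, $w_e>0$, and $\sum_f|M_{ef}|w_f\le k_ew_e$ for all $e$, then $x'Mx\le\sum_ek_ex_e^2$.
- *Domination* (cf. [15]). If $|\partial_if|\le\partial_i\hat f$ for all $i$, then $\operatorname{Var}f\le\operatorname{Var}\hat f$. Indeed, $\hat f\pm f$ are increasing, so they are non-negatively correlated by the FKG inequality [9]. That inequality holds for arbitrary fields, and hence under every $P^S$.

The next three lemmas are proved in the appendix. We write $\operatorname{cum}$ for the third joint cumulant.

**Lemma 2.1.** *Consider any Ising model with couplings $\beta A_{ij}$, $0\le A_{ij}\le\alpha$, and fields $B_i\ge b>0$. For every $i$ we have $EX_i\ge\tanh b$, $E\eta_i\le e^{-c\rho_i}$, and*
$$\sum_l(\rho_i\rho_l)^3\operatorname{Cov}(\eta_i,\eta_l)+\sum_{k,l}(\rho_i\rho_k\rho_l)^3|\operatorname{cum}(\eta_i,\eta_k,\eta_l)|\le C.$$
*The constants depend only on $\alpha$, $b$ and a compact range for $\beta>0$.*

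**Lemma 2.2.** *Assume (1.2) and $\theta\in\Theta_\kappa$.*

*(a) For $|S|\le2$, $k\notin S$, any $i$ and any $M>0$,*
$$E^S\eta_k\le\min(Ce^{-c\rho_k},1-c),\qquad E^Sm_i\ge c\rho_i-C,\qquad P^S(m_i<-M)\le C/M.$$

*(b) For $|S|\le1$, $j\notin S$ and $r\in\{1,2\}$,*
$$\sum_k\rho_k^r|(E^{S\cup j}-E^S)\eta_k|\le C\rho_j^r,\qquad\sum_{k,l}\rho_k\rho_l|(\operatorname{Cov}^{S\cup j}-\operatorname{Cov}^S)(\eta_k,\eta_l)|\le C\rho_j.$$

**Lemma 2.3.** *Assume (1.2) and $\theta\in\Theta_\kappa$. For arbitrary real coefficients:*

*(a) $\operatorname{Var}^S(\sum_{k\notin S}x_k\eta_k)\le C\sum_{k\notin S}x_k^2E^S\eta_k$ if $|S|\le1$.*

*(b) $E^i\big[\eta_j\big(\sum_{k\ne i,j}x_k(\eta_k-q_{ik})\big)^2\big]\le C\rho_j^{-1}\sum_{k\ne i,j}x_k^2q_{ik}$ if $i\neq j$.*

*(c) If $F=\sum_ix_i\eta_i+\sum_{i<j}Q_{ij}\eta_i\eta_j$, then*
$$\operatorname{Var}F\le C\sum_ip_i(E^i\partial_iF)^2+C\sum_{i<j}p_{ij}Q_{ij}^2.$$

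Part (c), a Poincaré-type inequality for quadratic polynomials, is the main tool. For independent samples, a link between restricted functional inequalities and statistical efficiency was developed in [13].

For a direction $v=(s,t)$ put
$$\delta_i=sm_i+t,\qquad h_i=E^im_i,\qquad a_i=sh_i+t,\qquad\sigma_i^2=\sum_jA_{ij}^2q_{ij},$$
$$\tau_i^2=a_i^2+s^2\sigma_i^2,\qquad K(v)=\sum_ip_i\tau_i^2.$$
By FKG, the bound $q_{ij}\le1-c$ and Lemma 2.3(a), $\operatorname{Var}^im_i\asymp\sigma_i^2$. Hence $K(v)\asymp v'K_nv$.

The statistic $F_v=\frac s2X'AX+t\sum_iX_i$ has $\partial_iF_v=-2\delta_i$ and quadratic coefficients $4sA_{ij}$. So Lemma 2.3(c) gives
$$v'I_nv=\operatorname{Var}F_v\le CK(v).\tag{2.1}$$

### 2.1 The score

We need a weighted form of the conditional centering bounds of [6, 10].

**Lemma 2.4.** *Suppose $A_{ij}\le\alpha$ and $\theta\in\Theta$. If each $g_i$ is free of $\eta_i$, then*
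$$E\Big(\sum_i(\eta_i-\pi_i)g_i\Big)^2\le\sum_iE\eta_ig_i^2+C\sum_{i\ne j}\frac{\rho_j}{\rho_i}E\Big[\eta_i\eta_j\big\{(\partial_jg_i)^2+A_{ij}(g_i|_{\eta_j=0})^2\big\}\Big].$$

*Proof.* The diagonal terms are $E\pi_i(1-\pi_i)g_i^2\le E\eta_ig_i^2$.

For $i\ne j$, condition on all other spins. The values $00,10,01,11$ of $(\eta_i,\eta_j)$ have weights $1,x,y,xyz$, where $z=e^{4\beta A_{ij}}$. Let $\phi_i^0,\phi_i^1$ be the values of $\phi_i=(1-\pi_i)g_i$ at $\eta_j=0,1$, and define $\phi_j^0,\phi_j^1$ symmetrically. The weighted sum of the $(i,j)$ term over the four values is
$$xy\,\phi_i^0\phi_j^0-xyz\,(\phi_i^0\phi_j^1+\phi_i^1\phi_j^0-\phi_i^1\phi_j^1).$$
The expectation of that term is therefore
$$E\big[\eta_i\eta_j\{\partial_j\phi_i\,\partial_i\phi_j-(1-z^{-1})\phi_i^0\phi_j^0\}\big].$$
We have $1-z^{-1}\le4\beta A_{ij}$ and $|\partial_j\phi_i|\le|\partial_jg_i|+\beta A_{ij}\big|g_i|_{\eta_j=0}\big|$. Apply $2|ab|\le a^2\rho_j/\rho_i+b^2\rho_i/\rho_j$ to both products. ∎

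Let $U(v)=\sum_i(\eta_i-\pi_i)\delta_i$, so that $v'\nabla\ell_n(\theta)=-2U(v)$. The rest of this section assumes (1.2) and $\theta\in\Theta_\kappa$.

**Lemma 2.5.** *We have $EU(v)^2\le CK(v)$ and*
$$s^2\sum_{i\ne j}A_{ij}^2p_{ij}\,\rho_j/\rho_i\le CK(v).\tag{2.2}$$

*Proof.* Since $c\rho_i-C\le h_i\le\rho_i$, there is $C_0$ such that $\rho_j\ge C_0\rho_i$ implies $h_j-h_i\ge c\rho_j$. For such pairs $s^2\rho_j^2\le C(a_i^2+a_j^2)$, so they contribute to (2.2) at most
$$C\sum_{i\ne j}\frac{A_{ij}p_{ij}(a_i^2+a_j^2)}{\rho_i\rho_j}\le C\sum_ip_ia_i^2.$$
The other pairs contribute at most $C_0s^2\sum_ip_i\sigma_i^2$. This proves (2.2).

Now apply Lemma 2.4 with $g_i=\delta_i$. The first sum is $v'K_nv$, and the derivative terms are bounded by (2.2). Also
$$\delta_i|_{\eta_j=0}=a_i+2sA_{ij}q_{ij}-2s\sum_{k\ne i,j}A_{ik}(\eta_k-q_{ik}).$$
Lemmas 2.2(a) and 2.3(b) give $E^i[\eta_j(\delta_i|_{\eta_j=0})^2]\le C\tau_i^2/\rho_j$. Since $\sum_jA_{ij}\le\rho_i$, the remaining terms total at most $CK(v)$. ∎

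### 2.2 The Hessian

Put
$$\|v\|_*=L_n|s|+|t|,\qquad w_i=\rho_i|s|+|t|,$$
$$\lambda_{ij}=|s|A_{ij}\tau_i+s^2A_{ij}^2,\qquad\bar g_i=\tau_i^2+s^2\sum_jA_{ij}^2\eta_j.$$
Then $\tau_i^2\le\bar g_i\le Cw_i^2$, $E^i\bar g_i\le2\tau_i^2$ and $\lambda_{ij}\le Cw_i|s|A_{ij}$.

Call $i$ *light* if $\rho_i\le C_1L_n$, and *heavy* otherwise. Here $C_1\ge1$ is a large constant. Heavy vertices exist only if $L_n=1+\log n$, so Lemma 2.1 gives
$$\sum_{i\text{ heavy}}p_iw_i^r\le C\|v\|_*^r\qquad(r=2,4).\tag{2.3}$$
For light $i$ we have $w_i\le C\|v\|_*$.

**Lemma 2.6.** *Let each $g_i$ be free of $\eta_i$, with $|\partial_jg_i|\le\lambda_{ij}$.*

*(a) If $|E^ig_i|\le2\tau_i^2$, then $\operatorname{Var}(\sum_i\eta_ig_i)\le C\|v\|_*^2(K(v)+\|v\|_*^2)$.*

*(b) If $0\le g_i\le\bar g_i$, the same bound holds for $\operatorname{Var}(\sum_{i\text{ light}}\pi_ig_i)$.*

*Proof.* (a) We have $|g_i|\le2\tau_i^2+\sum_j\lambda_{ij}(q_{ij}+\eta_j)$. So $\sum_i\eta_ig_i$ is dominated by
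$$\hat f=\sum_i\eta_i\Big(2\tau_i^2+\sum_j\lambda_{ij}(q_{ij}+\eta_j)\Big).$$
Here $0\le E^i\partial_i\hat f\le Cw_i\tau_i+|s|\sum_jA_{ij}q_{ij}\tau_j$. By Cauchy–Schwarz and $\rho_ip_{ij}\le Cp_j$,
$$\sum_ip_i\Big(\sum_jA_{ij}q_{ij}\tau_j\Big)^2\le\sum_{i\ne j}\rho_iA_{ij}p_{ij}\tau_j^2\le C\sum_j\rho_jp_j\tau_j^2.$$
Also $\sum_{i\ne j}p_{ij}\lambda_{ij}^2\le C\sum_ip_iw_i^2\tau_i^2$. Lemma 2.3(c) now gives $\operatorname{Var}\hat f\le C\sum_ip_iw_i^2\tau_i^2$. Split this sum into light and heavy vertices and use (2.3).

(b) Set $g_i=0$ for heavy $i$. By (a), it suffices to bound the right side of Lemma 2.4 by $C\|v\|_*^2K(v)$. We have $g_i^2\le C\|v\|_*^2\bar g_i$, which handles the first sum, and (2.2) handles the derivative terms. For the remaining terms use
$$E^i\big[\eta_j\,\bar g_i|_{\eta_j=0}\big]=\tau_i^2q_{ij}+s^2\sum_{k\ne i,j}A_{ik}^2q_{ik}E^{ik}\eta_j\le C\tau_i^2/\rho_j.\qquad∎$$

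The summands of the Hessian need not satisfy these difference bounds, so we construct minorants that do.

**Lemma 2.7.** *Fix $i$ and $\varepsilon\in(0,\frac12)$. There are a random non-negative quadratic form $e_i(\cdot)$ and, for each $v$, a function $g_i$, all free of $\eta_i$, such that*
$$0\le g_i\le C_\varepsilon\bar g_i,\qquad|\partial_jg_i|\le C_\varepsilon\lambda_{ij},\qquad E^ig_i\ge\tau_i^2/4,\tag{2.4}$$
$$g_i\le C_\varepsilon(1-\pi_i)\delta_i^2+e_i(v),\qquad E^ie_i(v)\le C\varepsilon\tau_i^2.\tag{2.5}$$

*Proof.* Work under $P^i$, with all indices different from $i$. Let $u=\sigma_i/\sqrt\varepsilon$ and $\Lambda=\{j:A_{ij}>u\}$. The following two cases do not depend on $v$.

*Case 1: $\sum_{j\notin\Lambda}A_{ij}^2q_{ij}\ge\varepsilon\sigma_i^2$.* We claim that $E^i\min(\delta_i^2,\tau_i^2)\ge c_\varepsilon\tau_i^2$. If $a_i^2\ge Cs^2\sigma_i^2$ with $C$ large, this follows from Chebyshev's inequality. Otherwise $\sigma_i>0$ and $\tau_i\le C|s|\sigma_i$. It then suffices to show that $W=\sum_jA_{ij}\eta_j$ is not concentrated at scale $u$.

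Suppose $P^i(|W-x|>\xi u)\le\xi$ for some $x$ and some $\xi<1/2$. For $T\subset\Lambda^c$ let $W_T=\sum_{j\in T}A_{ij}\eta_j$, and let $y$ be a median of $W-W_T$. By FKG,
$$P^i(W_T>x-y+\xi u)\le2P^i(W>x+\xi u),$$
and likewise for the lower tail. Hence $|E^i\exp(\mathrm iW_T/u)|\ge1-5\xi$.

Newman's inequality [15] states that associated square-integrable variables $Z_j$ satisfy
$$\Big|Ee^{\mathrm i\sum_jZ_j}-\prod_jEe^{\mathrm iZ_j}\Big|\le\sum_{j\ne k}\operatorname{Cov}(Z_j,Z_k).$$
Since $q_{ij}\le1-c$ and $A_{ij}\le u$ on $T$, it gives
$$1-5\xi\le\prod_{j\in T}\Big(1-\frac{c\,q_{ij}A_{ij}^2}{u^2}\Big)+\sum_{j\ne k\in T}\frac{A_{ij}A_{ik}}{u^2}\operatorname{Cov}^i(\eta_j,\eta_k).$$
Let $T$ contain each element of $\Lambda^c$ independently with probability $r$, and put $V=u^{-2}\sum_{j\notin\Lambda}A_{ij}^2q_{ij}\in[\varepsilon^2,\varepsilon]$. Averaging over $T$ and using Lemma 2.3(a),
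$$1-5\xi\le e^{-crV}+Cr^2V.$$
Taking $r$ to be a small constant yields $\xi\ge c\varepsilon^2$, which proves the claim. Set $g_i=\min(\delta_i^2,\tau_i^2)/c_\varepsilon$ and $\zeta_i=0$.

*Case 2: the reverse strict inequality holds.* Put $\zeta_i=m_i-h_i+2\sum_{j\in\Lambda}A_{ij}\eta_j$. By the definition of $\Lambda$,
$$\sum_{j\in\Lambda}q_{ij}\le\varepsilon,\qquad\sum_{j\in\Lambda}A_{ij}q_{ij}\le\sqrt\varepsilon\,\sigma_i.$$
So Lemma 2.3(a) gives $E^i\zeta_i^2\le C\varepsilon\sigma_i^2$. Let $\tilde\delta_i=\delta_i-s\zeta_i=a_i-2s\sum_{j\in\Lambda}A_{ij}\eta_j$, and set
$$g_i=\begin{cases}\min(\tilde\delta_i^2,a_i^2)&\text{if }|a_i|\ge|s|\sigma_i,\\ s^2\sum_{j\in\Lambda}A_{ij}^2\eta_j&\text{otherwise.}\end{cases}$$
Either way $E^ig_i\ge(1-\varepsilon)\tau_i^2/2$ and $g_i\le\tilde\delta_i^2$. For the second choice, the last inequality uses $|a_i|\le|s|A_{ij}$ on $\Lambda$.

In both cases (2.4) holds, and $g_i\le C_\varepsilon\delta_i^2+2s^2\zeta_i^2$. Define
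$$e_i(v)=2s^2\zeta_i^2+C_\varepsilon\bar g_i\mathbf 1\{m_i<-M\}.$$
Lemma 2.2(a), applied under $P^i$ and $P^{ij}$, gives $E^i[\bar g_i\mathbf 1\{m_i<-M\}]\le C\tau_i^2/M$. Take $M=C_\varepsilon/\varepsilon$. Since $1-\pi_i$ is bounded below on $\{m_i\ge-M\}$, (2.5) follows with a larger $C_\varepsilon$. ∎

### 2.3 Completing the proof

**(a)** The upper bound is (2.1). For the lower bound, Lemma 2.7 with a small fixed $\varepsilon$ gives
$$-\operatorname{Cov}(F_v,U(v))=2E\sum_i\pi_i(1-\pi_i)\delta_i^2\ge cK(v).$$
By Cauchy–Schwarz and Lemma 2.5, $\operatorname{Var}F_v\ge cK(v)$.

**(b)** Let $\Sigma=\{v:K(v)=1\}$. By (a), $\sup_\Sigma\|v\|_*\le C\omega_n\to0$. Fix $\varepsilon$ and define the quadratic forms
$$H(v)=\sum_{i\text{ light}}\pi_i(1-\pi_i)\delta_i^2,\qquad\mathcal E(v)=\sum_{i\text{ light}}\pi_ie_i(v),\qquad G=C_\varepsilon H+\mathcal E.$$
By (2.5), $G(v)\ge\sum_{i\text{ light}}\pi_ig_i$. Uniformly on $\Sigma$, this sum has mean at least $\frac14-o(1)$, by (2.3) and (2.4). Its variance is $o(1)$, by Lemma 2.6(b). Thus
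$$\sup_{v\in\Sigma}P(G(v)<1/5)\to0.$$

The supremum over $\Sigma$ of a non-negative quadratic form is at most the sum of its values at two $K$-orthonormal vectors. Therefore
$$E\sup_\Sigma G\le C_\varepsilon,\qquad E\sup_\Sigma\mathcal E\le C\varepsilon,\qquad E\sup_\Sigma U^2\le C.$$
In particular, $\sqrt G$ has Lipschitz constant $O_p(1)$ in the norm $\sqrt K$. In that norm $\Sigma$ is a unit circle, so passing to finite nets gives $P(\inf_\Sigma G\ge1/6)\to1$. By Markov's inequality for $\mathcal E$,
$$P\Big(\inf_\Sigma H\ge\frac1{12C_\varepsilon}\Big)\ge1-C\varepsilon-o(1).$$

On $\Sigma$ we have $|\delta_i|\le C\omega_n$ for light $i$. Also $\operatorname{sech}^2(x+y)\ge e^{-2|y|}\operatorname{sech}^2x$. For fixed $r$ and large $n$, Taylor's formula therefore gives
$$\ell_n(\theta+rv)-\ell_n(\theta)\le2r|U(v)|-r^2H(v)\qquad(v\in\Sigma).$$
For $r=r(\varepsilon)$ large, the right side is negative on all of $\Sigma$ with probability at least $1-C\varepsilon-o(1)$. On this event $H$ is positive definite, so $\ell_n$ is strictly concave, and it has a unique maximizer with $K(\hat\theta_n-\theta)\le r^2$. Since $\varepsilon$ is arbitrary, (b) follows from (2.1).

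**(c)** Suppose $\|v\|_*\le1$ and the segment from $\theta$ to $\theta+v$ lies in a fixed compact subset of $\Theta_\kappa$. Let $k(u)$ be $K(v)$ computed at $\theta+uv$. Since $p_ia_i^2=(E\eta_i\delta_i)^2/E\eta_i$, differentiation gives
$$k'(u)=\operatorname{Cov}\Big(\sum_i\eta_ig_i,\ F_v\Big),\qquad g_i=2a_i\delta_i-a_i^2+s^2\sum_jA_{ij}^2\eta_j,$$
with everything evaluated at $\theta+uv$. Here $E^ig_i=\tau_i^2$ and $|\partial_jg_i|\le4\lambda_{ij}$. Lemma 2.6(a) and (2.1) give $|k'|\le C(k+1)$. By Gronwall's inequality and (a),
$$\mathrm{KL}(P_\theta\|P_{\theta+v})+\mathrm{KL}(P_{\theta+v}\|P_\theta)=\int_0^1v'I_n(\theta+uv)v\,du\le C(v'I_nv+1).\tag{2.6}$$
This applies to $v_n$, because $\|v_n\|_*=O(\omega_n)$. Bounded divergences imply contiguity, since $Q(\mathcal A)\log(1/P(\mathcal A))\le\mathrm{KL}(Q\|P)+\log2$.

Finally, let $b_n=(z_n'I_n^{-1}z_n)^{1/2}$ and $v_n=I_n^{-1}z_n/b_n$. Then $v_n'I_nv_n=1$ and $z_n'v_n=b_n$. By contiguity, no estimator has error $o_p(b_n)$ under both $\theta$ and $\theta+v_n$. ∎

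## 3. Proofs of Corollary 1.4 and Corollary 1.5

### 3.1 Proof of Corollary 1.4

Under (1.1) we have $\pi_i\asymp1$ and $L_n=O(1)$. Put $\mu=EX$ and
$$\Delta=\min_x\sum_iE(m_i-x)^2=\sum_i\operatorname{Var}m_i+\min_x\|A\mu-x\mathbf 1\|^2.$$
The matrix $E\sum_i(m_i,1)'(m_i,1)$ is comparable to $K_n$. It has determinant $n\Delta$ and trace of order $n$, so $\lambda_{\min}(I_n)\asymp\Delta$. Clearly $E(nT_n)\le\Delta$.

We show that $\Delta\asymp D_n$. By FKG and Lemma 2.3(a), $\sum_i\operatorname{Var}m_i\asymp\|A\|_F^2$. Since $\mu_i=E\tanh(\beta m_i+B)\in[c,1-c]$,
$$\operatorname{artanh}\mu_i=\beta(A\mu)_i+B+\epsilon_i,\qquad\|\epsilon\|\le C\|A\|_F.\tag{3.1}$$
Let $x\ge0$ attain the minimum in $\Delta$, and put $y=\tanh(\beta x+B)\geq\tanh B$. By (3.1), $\|\mu-y\mathbf 1\|^2\le C\Delta$. Multiplying by $A$ gives $\|yR-x\mathbf 1\|^2\le C\Delta$, so $D_n\le C\Delta$.

Conversely, $\varphi(y)=(\operatorname{artanh}y-B)/y$ maps $(0,1)$ onto $\mathbb R$ and has $\varphi'\ge B$. Choose $y$ with $\varphi(y)=\beta\bar R$. Then (3.1) reads
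$$\varphi(\mu_i)-\varphi(y)=\beta\sum_jA_{ij}\Big(\frac{\mu_j}{\mu_i}-1\Big)+\beta(R_i-\bar R)+\frac{\epsilon_i}{\mu_i}.$$
As in the uniqueness argument of [5], multiply by $\mu_i^2-y^2$ and sum over $i$. The first term on the right contributes
$$-\frac\beta2\sum_{i,j}A_{ij}(\mu_i-\mu_j)^2\Big(1+\frac{y^2}{\mu_i\mu_j}\Big)\le0.$$
Hence $\|\mu-y\mathbf 1\|^2\le C\sqrt{D_n}\,\|\mu-y\mathbf 1\|$. This gives $\|A\mu-y\bar R\mathbf 1\|^2\le CD_n$, so $\Delta\le CD_n$.

If $D_n\to\infty$, apply Theorem 1.2. Otherwise, along a subsequence there are vectors $v_n$ of any small fixed length with $v_n'I_nv_n=O(1)$. By (2.6), $P_\theta$ and $P_{\theta+v_n}$ are contiguous, which rules out uniform consistency. ∎

### 3.2 Proof of Corollary 1.5

Take $\kappa=1$, $\gamma=0$ and $p=e^{-2\beta d}$. For $|S|\le1$ and $j\notin S$,
$$\frac{P^S(\eta_j=0)}{P^S(\eta_j=1)}=E^{S\cup j}e^{2\beta m_j+2B}.$$
Here $m_j\le d$, and $E^{S\cup j}m_j\ge d-C$ by the first bound in Lemma 2.2(a). Jensen's inequality gives $p_i\asymp q_{ij}\asymp p$. Thus $\sigma_i^2\asymp dp$ and $(d-h_i)^2\le Cd^2p^2\le C\sigma_i^2$. It follows that
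$$K(v)\asymp np\,\{(sd+t)^2+s^2dp\}.$$
So $(I_n^{-1})_{11}\asymp1/(ndp^2)$ and $(I_n^{-1})_{22}\asymp\omega_n^2\asymp d/(np^2)$, and Theorem 1.2 applies. ∎

## 4. Proofs of Theorem 1.3 and Theorem 1.6

### 4.1 Proof of Theorem 1.3

Take $N$ disjoint cliques of size $k$, and put $J=\kappa\beta$. The number $Y$ of minus spins in one clique has law
$$u_j=u_0\binom kje^{-2Bj-2Jj(k-j)}=u_0\binom kje^{xj+y\binom j2},$$
where $x=-2B-2J(k-1)$ and $y=4J$.

We have $\binom kj\le k^{2j(k-j)/k}$. For large $k$, the resulting upper bound on $\log u_j$ is convex in $j$. Hence, for fixed $j_0\ge1$,
$$\max_{j_0\le j\le k-1}u_j\le Ck^{2j_0}\big(e^{-2Jj_0k}+e^{-2(B+J)k}\big).\tag{4.1}$$
In particular $u_0\to1$, and
$$u_1\asymp ke^{-2Jk},\quad u_2\asymp k^2e^{-4Jk},\quad u_{k-1}\asymp ke^{-2(B+J)k},\quad u_k\asymp e^{-2Bk}.$$
Use $(x,y)$ as linear coordinates, and put $\pi(j)=(1+e^{-x-yj})^{-1}$. The $y$-derivative of the log pseudo-likelihood of one clique is
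$$\psi(Y)=Y(Y-1)(1-\pi(Y-1))-Y(k-Y)\pi(Y).$$

**(a)** Let $\mathcal I$ be the Fisher information of one clique. Comparing $Y=0$ with $Y=1$ and $Y=k$,
$$(s,t)\,\mathcal I\,(s,t)'\ge u_0u_1s^2+u_0u_k\Big(ks+\binom k2t\Big)^2.$$
So $\lambda_{\min}(\mathcal I)\ge c\min(u_1,k^4u_k)$.

The expected negative Hessian of the log pseudo-likelihood of one clique is $\sum_{j=0}^{k-1}\gamma_j(1,j)'(1,j)$, where
$$\gamma_j=(j+1)u_{j+1}(1-\pi(j))=(k-j)u_j\pi(j).$$
Let $z$ be its second column. By (4.1),
$$\|z\|\le C\Big(u_2+k^4\max_{3\le j<k}u_j\Big)\le C(u_2+k^9u_{k-1}).$$
Since $\psi(2)\to2$ and $\psi(k-1)\sim-k$, we have $E\psi^2\ge u_2+u_{k-1}$ for large $k$. Consequently
$$\frac{z'\mathcal I^{-1}z}{E\psi^2}\le C\,\frac{u_2+k^{18}u_{k-1}}{\min(u_1,k^4u_k)}\longrightarrow0,\tag{4.2}$$
where $B\le2J$ is used to get $u_2/(k^4u_k)=O(k^{-2})$.

Fix $k$ and let $N\to\infty$. Let $e$ be the error of $\hat\theta_n$ in the coordinates $(x,y)$. The central limit theorem for smooth concave M-estimators from independent samples gives $\sqrt N\,z'e\Rightarrow\mathcal N(0,E\psi^2)$. Moreover
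$$\|I_n^{1/2}(\hat\theta_n-\theta)\|^2=Ne'\mathcal Ie\ge\frac{N(z'e)^2}{z'\mathcal I^{-1}z}.$$
Choose $N=N(k)$ so large that $\omega_n\le1/k$ and the normal approximation has Kolmogorov error at most $1/k$. Then (4.2) proves (a).

**(b)** Since $0<B<2J$, we can choose $a$ with
$$2\max(J,B)<a<2J+2\min(J,B).$$
Let $N=\lceil e^{ak}\rceil$, so that $\log n\asymp k$. Let $N_j$ count the cliques with $Y=j$. For $j\in\{0,1,k\}$ we have $N_j=Nu_j(1+O_p(n^{-c}))$, throughout a neighbourhood of $\theta$. Solving
$$N_k/N_0=e^{-2Bk},\qquad N_1/N_0=ke^{-2B-2J(k-1)}$$
gives an estimator with error $O_p(n^{-c})$.

By (4.1), with probability tending to one all other $N_j$ vanish. A stationary point $(\hat\beta,\hat B)$ of $\ell_n$ then satisfies
$$\frac{N_1}{kN_k}=\frac{1-\hat\pi(k-1)}{\hat\pi(1)}=\frac{1+e^{2\hat B+2\kappa\hat\beta(k-3)}}{1+e^{-2\hat B+2\kappa\hat\beta(k-1)}}.$$
The logarithm of the right side has absolute value at most $4|\hat B-\kappa\hat\beta|$. The logarithm of the left side is $2(B-J)(k-1)+o_p(1)$, which diverges. So, with probability tending to one, any fixed bounded set contains no stationary point.

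**(c)** Take $N=\lceil1/u_1\rceil$ and add $kN$ isolated vertices. Then
$$v'I_nv\ge cnt^2+c(s\kappa(k-1)+t)^2.$$
Since $L_n\le Ck$, we get $I_n^{-1}\to0$ and $\omega_n=O(1)$.

As $B>J$, we have $1-u_0\sim u_1$. The event that every clique is entirely plus therefore has limiting probability $e^{-1}$ at $(\beta,B)$. At $(\beta',B)$ with $\beta'>\beta$ its limiting probability is $1$. The two conditional laws given this event coincide, so no estimator is consistent at both points. ∎

### 4.2 Proof of Theorem 1.6

This proof uses Lemmas 2.1 and 2.4, which hold on all of $\Theta$. Let $\|v\|=1$ and $G_r(v)=\sum_{R_i\le r}E\delta_i^2$. Comparing determinant and trace,
$$\frac{nT_{n,r}}{1+r^2}\le\min_{\|v\|=1}G_r(v)\le nT_{n,r}.$$
By FKG, and since $\operatorname{Var}\eta_j\ge c_r$ when $R_j\le r$,
$$G_r(v)\ge\sum_{R_i\le r}\operatorname{Var}\delta_i\ge c_rs^2\sum_{R_i,R_j\le r}A_{ij}^2.\tag{4.3}$$
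Domination by $C_r\sum_j\rho_j\eta_j$ and Lemma 2.1 give
$$\operatorname{Var}\Big(\sum_{R_i\le r}\delta_i^2\Big)\le C_rn.\tag{4.4}$$

Suppose $\liminf T_{n,r}>0$. By (4.4) and polarization, with probability tending to one $-\nabla^2\ell_n\succeq cn\,\mathrm{Id}$ on a fixed neighbourhood of $\theta$. Lemma 2.4 gives $EU(v)^2\le C\sum_ip_i\rho_i^3\le Cn$. The concavity argument of Section 2.3 then yields existence and $\sqrt n$-consistency.

For the converse we first show that, locally uniformly in $\theta$ and for all $r\ge1$,
$$v'I_nv\le C_rG_r(v)+Cn/r.\tag{4.5}$$
With $\bar\eta_i=\eta_i-p_i$, write
$$F_v=\text{const}-2\sum_i(E\delta_i)\bar\eta_i+4s\sum_{i<j}A_{ij}\bar\eta_i\bar\eta_j.$$
By Lemma 2.1 and the Schur test, the linear part has variance at most $C\sum_i(E\delta_i)^2\rho_i^{-3}\le CG_r(v)+Cn/r$.

For the quadratic part, fix $i\ne j$. Let primes denote conditioning on $\eta_j=0$, and put $y_k=E'\eta_k-p_k$ and $W_{kl}=\bar\eta_k\bar\eta_l-E\bar\eta_k\bar\eta_l$. Then
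$$\operatorname{Cov}(\bar\eta_i\bar\eta_j,\bar\eta_k\bar\eta_l)=(1-p_j)\big\{\operatorname{cum}(\eta_i,\eta_k,\eta_l)-E'\bar\eta_iW_{kl}\big\},$$
$$E'\bar\eta_iW_{kl}=\operatorname{cum}'(\eta_i,\eta_k,\eta_l)+y_k\operatorname{Cov}'(\eta_i,\eta_l)+y_l\operatorname{Cov}'(\eta_i,\eta_k)+y_iE'W_{kl}.$$
Since $E'f-Ef=-\operatorname{Cov}(\eta_j,f)/(1-p_j)$, Lemma 2.1 bounds both $\sum_k\rho_k^3|y_k|$ and $\sum_{k,l}|E'W_{kl}|$ by $C$. That lemma also applies to the conditioned model. Using the symmetry in $i$ and $j$, we get
$$\sum_{k,l}|\operatorname{Cov}(\bar\eta_i\bar\eta_j,\bar\eta_k\bar\eta_l)|\le C\max(\rho_i,\rho_j)^{-3}.$$
By the Schur test, the quadratic part has variance at most $Cs^2\sum_{R_i,R_j\le r}A_{ij}^2+Cn/r$. With (4.3), this proves (4.5).

In particular $v'I_nv\le Cn$. By (4.4) and Cauchy–Schwarz, $G_r(v)/n$ is then locally Lipschitz in $\theta$, uniformly in $n$ and $v$.

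Now suppose $\liminf_nT_{n,r}=0$ for every $r$. Since $G_r$ increases with $r$, there are unit vectors $v_n$ along a subsequence with $G_r(v_n)=o(n)$ for each fixed $r$. By (4.5),
$$\sup_{\|\theta'-\theta\|\le n^{-1/4}}v_n'I_n(\theta')v_n=o(n).$$
So $\mathrm{KL}(P_\theta\|P_{\theta+M_nv_n/\sqrt n})\to0$ for some $M_n\to\infty$. This rules out uniform $\sqrt n$-consistency. ∎

## 5. Appendix

### 5.1 Proof of Lemma 2.1

We use two classical facts, valid for non-negative couplings and fields. By Griffiths' inequalities [11], $EX_i$ and $EX_iX_j$ are non-decreasing in every coupling and field. By the GHS inequality [12], $EX_i$ is concave under a common shift of the fields. Since $EX_i\in[0,1]$, shifting by $-b$ gives
$$\sum_l\operatorname{Cov}(X_i,X_l)\le1/b.\tag{5.1}$$
Put $J=\beta A$. Keeping only the edges at $i$ and lowering all fields to $b$ gives
$$EX_i\ge\tanh\Big(b+\sum_j\operatorname{artanh}(\tanh J_{ij}\tanh b)\Big)\ge\tanh(b+cR_i).$$
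This proves the first two claims.

Let $V$ be the vertex set. For $W\subset V$, let $E_W$ and $Z_W$ denote the expectation and partition function of the model induced on $W$, the latter normalized by $2^{-|W|}$. Join a ghost vertex to each $j$ with coupling $B_j$.

A *current* assigns an integer $\mathsf n_e\ge0$ to each edge and has weight $\prod_eJ_e^{\mathsf n_e}/\mathsf n_e!$. Its *sources* are the vertices with odd total current. By the switching lemma ([12, 1]; see [16] for its use in a positive field), $Z_V^2\operatorname{Cov}(X_i,X_l)$ is the total weight of pairs of currents, with source sets $\{i\}\triangle\{l\}$ and $\emptyset$, whose sum does not connect $i$ to the ghost. Decomposing according to the cluster $S$ of $i$,
$$\operatorname{Cov}(X_i,X_l)=\sum_{S\ni i,l}t_l(S),\qquad t_l(S)=\mathsf w_l(S)\Big(\frac{Z_{V\setminus S}}{Z_V}\Big)^2.\tag{5.2}$$
Here $\mathsf w_l(S)$ is the weight of the pairs inside $S$ that have these sources and connect $S$. It does not depend on the fields. Grouping by parities and support shows that it is a sum of products, over pairs $e\subset S$, of factors $1$, $\sinh^2J_e$ or $\sinh J_e\cosh J_e$.

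Write $\rho(S)=\sum_{j\in S}\rho_j$. We compare with two other models.

- Let $t'_l$ correspond to lowering every field by $b/2$. By Griffiths' inequalities, $\log(Z_V/Z_{V\setminus S})$ decreases by at least $c|S|$. So $t_l(S)\le e^{-c|S|}t_l'(S)$.
- Let $t''_l$ correspond to halving all $J_{jk}$. By Griffiths' inequalities, $\log(Z_V/Z_{V\setminus S})$ decreases by at least $\frac12\tanh^2b\sum_{e\cap S\ne\emptyset}J_e$, the sum being over non-ghost edges. The weight $\mathsf w_l(S)$ loses at most a factor $e^{C|S|^2}$. So $t_l(S)\le e^{C|S|^2-c\rho(S)}t_l''(S)$.

The smaller of the two exponential factors is at most $e^{-c\sqrt{\rho(S)}}$. Applying (5.1) to both comparison models gives
$$\sum_l\sum_{S\ni i,l}t_l(S)\,e^{c\sqrt{\rho(S)}}\le3/b.\tag{5.3}$$
Since $\rho_i,\rho_l\le\rho(S)$, the covariance bound follows.

Differentiating (5.2) in $B_k$,
$$\operatorname{cum}(X_i,X_k,X_l)=-2\sum_{S\ni i,l}t_l(S)\big(E_VX_k-\mathbf 1_{k\notin S}\,E_{V\setminus S}X_k\big).$$
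For $k\notin S$, the bracket is non-negative. By FKG it is at most the increase of $E_{V\setminus S}X_k$ caused by adding the fields $\sum_{j\in S}J_{j\cdot}$, whose total is at most $\beta\rho(S)$. Deleting $S$ changes each $\rho_k$ by a factor of at most $1+\alpha|S|$.

Integrating the covariance bound on $V\setminus S$ along this change of fields shows that the brackets, summed over $k\notin S$ with weights $\rho_k^3$, total at most $C\rho(S)^4$. The terms $k\in S$ obey the same bound. Now (5.3) completes the proof. ∎

### 5.2 Proof of Lemma 2.2

Choose $\kappa'>\kappa$ with $b:=B-2\beta\kappa'>0$. Each row of $A$ has at most $D=\gamma/(\kappa'-\kappa)$ entries above $\kappa'$.

Call a law *good* if $\eta=0$ on a fixed set of at most $2D+2$ vertices, and the other spins form an Ising model with couplings $\beta A$ and fields at least $b$. Lemma 2.1 applies to good laws with the original weights $\rho_k$, since these change by bounded factors. Define
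$$d(\mu,\nu)=\sum_k\rho_k^2|(\nu-\mu)\eta_k|+\sum_{k,l}\rho_k\rho_l|(\operatorname{Cov}_\nu-\operatorname{Cov}_\mu)(\eta_k,\eta_l)|.$$
Let $d_\mu(\nu)$ be the same expression with the covariance difference replaced by $(\nu-\mu)[(\eta_k-\mu\eta_k)(\eta_l-\mu\eta_l)]$. The two quantities differ by at most the square of their common first sum, so a bound on either gives a bound on the other. We record three facts.

1. Changing the fields by a vector $x$, within the good laws, moves a distance at most $C\|x\|_1$. This follows by integrating Lemma 2.1.
2. Conditioning a good law $\mu$ on $\eta_j=0$ moves a distance at most $C$. Indeed, expectations change by $-\operatorname{Cov}_\mu(\eta_j,\cdot)/\mu(\eta_j=0)$, so Lemma 2.1 bounds $d_\mu$.
3. An affine combination of boundedly many laws at bounded distance from $\mu$, with bounded coefficients, is at bounded distance from $\mu$. This holds because $d_\mu$ is a seminorm in $\nu-\mu$.

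For $|S|\le2$, let $\mu_S$ be the good law with $\eta=0$ on $S$ and fields $B-\beta\sum_{i\in S}\min(A_{il},\kappa')$ at $l\notin S$. Let $\tilde P^S$ be $P^S$ with the coordinates in $S$ reset to zero.

The density $d\tilde P^S/d\mu_S$ lies in $[c,C]$ and depends on at most $2D$ spins. Expand it in the indicators $\mathbf 1\{\eta=0\text{ on }W\}$, with $W$ ranging over subsets of those spins. This expresses $\tilde P^S$ as a bounded affine combination of the laws $\mu_S(\cdot\mid\eta=0\text{ on }W)$. By facts 2 and 3,
$$d(\mu_S,\tilde P^S)\le C.\tag{5.4}$$

**(a)** The bounds on $E^S\eta_k$ follow from the density bounds and Lemma 2.1. Under $\mu_S$, the variable $m_i$ has mean at least $R_i\tanh b$ and variance at most $C\sum_jA_{ij}^2\le CR_i$. Resetting $S$ changes $m_i$ by at most $4\alpha$. So (5.4) gives the bound on the mean. For $M\ge8\alpha$, Chebyshev's inequality gives
$$P^S(m_i<-M)\le\frac{CR_i}{(R_i\tanh b+M/2)^2}\le\frac CM.$$
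For smaller $M$ the bound is trivial.

**(b)** To pass from $\mu_S$ to $\mu_{S\cup j}$, condition on $\eta_j=0$ and then change the fields by at most $2\beta R_j$ in $\ell^1$. Facts 1 and 2, with (5.4), give $d(\tilde P^S,\tilde P^{S\cup j})\le C\rho_j$. Undoing the resetting affects only the mean difference at $j$, which contributes at most $\rho_j^r$. ∎

### 5.3 Proof of Lemma 2.3

We express covariances through the effect of conditioning, as in the theory of spectral independence [2].

**(a)** We have $\operatorname{Cov}^S(\eta_k,\eta_l)=E^S\eta_k\cdot(E^{S\cup k}-E^S)\eta_l$. Apply Lemma 2.2(b) and the Schur test with weights $\rho_k$.

**(b)** Write $\eta_j=q_{ij}+(\eta_j-q_{ij})$. The first term is handled by (a) and $q_{ij}\le C/\rho_j$. For the second, put $\Delta=E^{ik}-E^i$ for $k\ne i,j$. Then
$$\operatorname{cum}^i(\eta_j,\eta_k,\eta_l)=q_{ik}\big\{(\operatorname{Cov}^{ik}-\operatorname{Cov}^i)(\eta_j,\eta_l)+\Delta\eta_j\,\Delta\eta_l\big\}.$$
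Lemma 2.2(a) gives $|\Delta\eta_j|\le C/\rho_j$. By Lemma 2.2(b),
$$\sum_l\rho_l|\operatorname{cum}^i(\eta_j,\eta_k,\eta_l)|\le Cq_{ik}\rho_k/\rho_j,$$
and the Schur test applies again.

**(c)** Put $Y_{ij}=(\eta_i-q_{ji})(\eta_j-q_{ij})$. Then
$$F=\text{const}+\sum_i(E^i\partial_iF)\eta_i+\sum_{i<j}Q_{ij}Y_{ij},$$
and (a) handles the linear part. This centering gives, for every function $f$,
$$\operatorname{Cov}(Y_{ij},f)=p_{ij}\,\square f,\qquad\square=E^{ij}-E^i-E^j+E.$$
By the Schur test with weights $\rho_i\rho_j$, it suffices to prove
$$\sum_{k\ne l}\rho_k\rho_l|\square Y_{kl}|\le C\rho_i\rho_j.\tag{5.5}$$

Assume $\rho_j\le\rho_i$. Let $y^S=E^S\eta-E\eta$, so that
$$E^SY_{kl}=\operatorname{Cov}^S(\eta_k,\eta_l)+(y_k^S-y_k^l)(y_l^S-y_l^k).$$
By Lemma 2.2(b), the covariances contribute at most $C\rho_j$ to (5.5).

Put $u=y^{ij}-y^i$ and $z=u-y^j$. The rest of $\square Y_{kl}$ equals
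$$\big(y_k^iu_l+u_ky_l^i+u_ku_l-y_k^jy_l^j\big)-\big(z_ky_l^k+y_k^lz_l\big).$$
Write $\|y\|_\rho=\sum_k\rho_k|y_k|$. Lemma 2.2(b) gives
$$\|y^k\|_\rho\le C\rho_k\ \text{ for every }k,\qquad\|u\|_\rho\le C\rho_j,\qquad\sum_k\rho_k^2|z_k|\le C\rho_j^2.$$
The first bracket therefore contributes at most $C\rho_i\rho_j$. The second contributes at most $C\sum_k\rho_k^2|z_k|\le C\rho_i\rho_j$. This proves (5.5). ∎

## References

1. M. Aizenman. Geometric analysis of $\varphi^4$ fields and Ising models. *Comm. Math. Phys.* 86 (1982).
2. N. Anari, K. Liu and S. Oveis Gharan. Spectral independence in high-dimensional expanders and applications to the hardcore model. *FOCS* (2020).
3. J. Besag. Statistical analysis of non-lattice data. *The Statistician* 24 (1975).
4. B. B. Bhattacharya and S. Mukherjee. Inference in Ising models. *Bernoulli* 24 (2018).
5. H. Brezis and L. Oswald. Remarks on sublinear elliptic equations. *Nonlinear Anal.* 10 (1986).
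6. S. Chatterjee. Estimation in spin glasses: a first step. *Ann. Statist.* 35 (2007).
7. W.-K. Chen, A. Sen and Q. Wu. Joint parameter estimations for spin glasses. arXiv:2406.10760.
8. Y. Dagan, C. Daskalakis, N. Dikkala, S. Goel and A. V. Kandiros. Statistical estimation from dependent data. arXiv:2107.09773.
9. C. M. Fortuin, P. W. Kasteleyn and J. Ginibre. Correlation inequalities on some partially ordered sets. *Comm. Math. Phys.* 22 (1971).
10. P. Ghosal and S. Mukherjee. Joint estimation of parameters in Ising model. *Ann. Statist.* 48 (2020). arXiv:1801.06570.
11. R. B. Griffiths. Correlations in Ising ferromagnets I, II. *J. Math. Phys.* 8 (1967).
12. R. B. Griffiths, C. A. Hurst and S. Sherman. Concavity of magnetization of an Ising ferromagnet in a positive external field. *J. Math. Phys.* 11 (1970).
13. F. Koehler, A. Heckett and A. Risteski. Statistical efficiency of score matching: the view from isoperimetry. arXiv:2210.00726.
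14. S. Mukherjee, S. Mukherjee and S. Karmakar. Joint estimation in Potts model. arXiv:2604.04638.
15. C. M. Newman. Normal fluctuations and the FKG inequalities. *Comm. Math. Phys.* 74 (1980).
16. S. Ott. Sharp asymptotics for the truncated two-point function of the Ising model with a positive field. arXiv:1810.06869.
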